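# The two-quantifier theories of the arithmetic degrees and the hyperdegrees with jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes proved that the Σ₂ theories of the arithmetic degrees and of the hyperdegrees, as upper semilattices, are decidable. We extend both results to classes of Σ₂ sentences that also use the jump, and show that the decision problems are NEXPTIME-complete. In the hyperdegrees, the hyperjump may be used freely if the existential quantifiers are bounded by Kleene's $\mathcal O$. Some restriction is necessary: for both structures, in the language $\{\le,\vee,{}'\}$, the Σ₁ theory is decidable and the Σ₂ theory is undecidable.

## 1. Introduction

Let $\mathcal D_{\rm ar}$ be the arithmetic degrees and $\mathcal D_{\rm hyp}$ the hyperdegrees. We write $\mathcal D$ for either structure and $\le_r$ for its reducibility on reals. Each is an upper semilattice with $0$ (a USL). Each has a jump, induced by $X\mapsto X^{(\omega)}$ and by $X\mapsto\mathcal O^X$ respectively. We write $x'$ for this jump and $x^{[i]}$ for its $i$th iterate.

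### Previous results

Following the work of Jockusch and Slaman [6] on the Turing degrees, Barnes [1] proved that the Σ₂ theory of $(\mathcal D,0,\le,\vee)$ is decidable. The main step is that every embedding of a finite USL into $\mathcal D$ extends to every finite end extension. The Σ₃ theories are undecidable (see [1]). Barnes [2] later proved that the Σ₂ theory of the hyperdegrees below $\mathcal O$, as a USL with greatest element, is decidable. The jump operator is not in the language of either result.

For the Turing degrees in the language $\{\le,\vee,{}'\}$, the Σ₁ theory is decidable (Montalbán [9]) and the Σ₂ theory is undecidable (Shore and Slaman [13]). I know of no earlier results of this kind for $\mathcal D_{\rm ar}$ or $\mathcal D_{\rm hyp}$.

### New results

An **anchored sentence** has the form
$$\exists a\,\exists\bar x\,\big[\beta(a,\bar x)\ \&\ \forall\bar y\ \varphi(a,\bar x,\bar y)\big],$$
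where $\varphi$ is quantifier-free in $\{0,\le,\vee,{}'\}$, with the following conventions.

- For $\mathcal D_{\rm ar}$: $\beta$ says that each $x_i\le a$. The only jumps in $\varphi$ are $a',a'',\dots$.
- For $\mathcal D_{\rm hyp}$: $\beta$ says that each $x_i$ satisfies $x_i\le a$ or $a\le x_i\le a'$. Every jump in $\varphi$ has the form $(a\vee s)'$, where the term $s$ may contain any variables and further such jumps. We also allow atomic formulas $\omega_1^{a\vee s}\le\omega_1^{a\vee t}$.

**Theorem A.** For each of the two structures, the set of true anchored sentences is decidable. It is NEXPTIME-complete, and so is the Σ₂ theory without the jump.

Every jump-free Σ₂ sentence is equivalent to an anchored one, since $a$ can be an upper bound for the witnesses. So Theorem A contains both decidability theorems of [1].

Requiring $a=0$, we can decide in $\mathcal D_{\rm hyp}$ all sentences
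$$\exists\bar x\le 0'\ \ \forall\bar y\ \ \varphi(\bar x,\bar y)$$
with unrestricted use of the hyperjump in $\varphi$. This contains the decidability theorem of [2], where $\bar y$ is also bounded by $0'$ and there is no jump operator.

The proof rests on the following extension theorem.

**Theorem B.** Let $M\subseteq N$ be finite USLs with the same $0$ and the same greatest element $1$, with $M\setminus\{1\}$ downward closed in $N$. Let $f:M\to\mathcal D$ be an embedding such that $f(u)'\le f(1)$ for all $u\ne1$. Then $f$ extends to an embedding of $N$ with the same property.

The extension theorem of [1] follows by adding a new top to both semilattices and sending it to a sufficiently large degree. The one in [2] is the case $f(1)=0'$ in $\mathcal D_{\rm hyp}$.

**Theorem C.**

1. The Σ₂ theories of $(\mathcal D_{\rm ar},\le,\vee,{}')$ and $(\mathcal D_{\rm hyp},\le,\vee,{}')$ are undecidable.
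2. The Σ₁ theories of $(\mathcal D_{\rm ar},\le,\vee,{}')$ and $(\mathcal D_{\rm hyp},0,\le,\vee,{}')$ are decidable.

Thus, for the hyperdegrees, dropping either $\beta$ or the restriction on jumps makes Theorem A false. We do not settle the Σ₂ theories with just the extra constant $0'$ and unbounded witnesses, or the Σ₁ theory of $\mathcal D_{\rm ar}$ with both $0$ and the jump.

### Results used

- **(F1)** (Spector; see [11, II.7].) If $x\le y$ are hyperdegrees, then $\omega_1^x\le\omega_1^y$. The inequality is strict if and only if $x'\le y$.
- **(F2)** (Simpson [14].) Every finite lattice is isomorphic to an initial segment of $\mathcal D_{\rm ar}$.
- **(F3)** (Barnes [2].) Every finite lattice $L$ with $0\ne1$ has an embedding into $\mathcal D_{\rm hyp}$ that sends $1$ to $0'$ and $L\setminus\{1\}$ onto a downward closed set.

We also use standard facts about the admissible set $L_{\omega_1^C}[C]$ (see [3, 11]). Its reals are those hyperarithmetic in $C$. It satisfies Σ-recursion and Σ-reflection. Its Σ₁ subsets of $\omega$ are $\Pi^1_1(C)$. It has a copy on $\omega$ whose elementary diagram is hyperarithmetic in $\mathcal O^C$.

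## 2. A coding lemma

**Lemma 1.** Let $\mathcal C,\mathcal E\subseteq\mathcal D$ and $\mathcal R\subseteq\mathcal D^2$ be countable. Call $(u,v)\in\mathcal R$ *active* if $u\le c$ for some $c\in\mathcal C$. Suppose that only finitely many pairs are active, and that
$$u\le c\ \Longrightarrow\ v\le c\qquad\text{for all }(u,v)\in\mathcal R,\ c\in\mathcal C.$$
Then there is a degree $g$ such that, for all $(u,v)\in\mathcal R$, $c\in\mathcal C$ and $d\in\mathcal E$:

- (i) $v\le u\vee g$;
- (ii) if $d\le c\vee g$, then $d\le c$;
- (iii) $(c\vee g)'=c'\vee g$;
- (iv) $g\not\le c$.

If the three sets are finite and $w$ bounds all the degrees $u,v,c',d$, then we can take $g\le w$.

We use a variant of Kumabe–Slaman forcing. Its analysis by compactness goes back to [12], and the restriction to legal stems below is the device used for the "hard case" in [1].

### 2.1. Conditions

List $\mathcal R$ as $(u_i,v_i)$ and choose representatives $A_i,B_i$, with the $A_i$ pairwise distinct. Call the $A_i$ *keys*. For each $c\in\mathcal C$, choose a representative $C$ that Turing computes $A_i$ and $B_i$ for the finitely many $i$ with $u_i\le c$. Let $K_C$ be the set of these $A_i$. No other key is $\le_r C$.

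A *mark* of length $l$ is a pair $(\sigma,\tau)$ of binary strings of length $l$. It *lies on* a real $X$ if $\sigma\prec X$. A *stem* is a finite sequence whose $l$th entry is a set of marks of length $l$. We shall build an infinite sequence $G$ of this kind, and $g$ will be its degree.

For a finite set $F$ of reals, write $t\supseteq_F s$ if $t$ extends $s$, possibly trivially, and no mark in $t$ beyond $s$ lies on a member of $F$. A pair $(t,H)$ *extends* $(s,F)$ if $t\supseteq_Fs$ and $H\supseteq F$.

The remaining definitions depend on $C$. A stem is *legal* if each of its marks $(\sigma,\tau)$ lying on some $A_i\in K_C$ has $\tau\prec B_i$. A *condition* is a pair $(s,F)$ with $s$ legal and $F$ a finite set of reals disjoint from $K_C$.

Let $S$ be a set of legal stems. Say that $F$ *blocks $S$ at $s$* if no $t\in S$ satisfies $t\supseteq_Fs$. This implies $s\notin S$. Put
$$S^\perp=\{s:\text{for some condition }(s,F),\ F\text{ blocks }S\text{ at }s\}.$$

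Let $Q_k$ be the clopen set of $k$-tuples of reals none of which begins with $A\restriction k$ for any $A\in K_C$. Every finite set disjoint from $K_C$ is listed, with repetitions allowed, by a tuple in some $Q_k$. Blocking a single stem is a clopen property of tuples. So by compactness, for legal $s$,
$$s\in S^\perp\iff\exists k\ \forall\text{ finite }D\subseteq S\ \ (\text{some tuple in }Q_k\text{ blocks }D\text{ at }s).\tag{1}$$
The statement in parentheses is recursive in $C$. Hence $S^\perp$ has a fixed arithmetic definition from $S$ and $C$, in which $S$ occurs only negatively.

For $s\in S^\perp$, the *canonical blocker* is the set listed by the leftmost blocking tuple in $Q_k$, for the least possible $k$. Its members are uniformly arithmetic in $S\oplus C$. In particular, **if $S\le_rC$, the canonical blocker contains no key**.

### 2.2. Formulas

The atomic formulas are "$t\prec G$", for stems $t$. A compound formula has the form $\varphi=\operatorname{NOR}_i\varphi_i$, and says that none of the countably many $\varphi_i$ holds. This expresses truth values, negation, and countable conjunctions and disjunctions. Define
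$$S(t\prec G)=\{s\text{ legal}:s\supseteq t\},\qquad S(\operatorname{NOR}_i\varphi_i)=\Big(\bigcup_iS(\varphi_i)\Big)^{\perp}.$$

A condition $(s,F)$ *forces* $t\prec G$ if $s\supseteq t$. It forces $\operatorname{NOR}_i\varphi_i$ if $F$ blocks $\bigcup_iS(\varphi_i)$ at $s$. Thus $S(\varphi)$ is the set of stems of conditions forcing $\varphi$. Forcing persists under extension, and no condition forces both $\operatorname{NOR}_i\varphi_i$ and one of the $\varphi_i$.

For $s\in S(\varphi)$, let $F(\varphi,s)$ be the relevant canonical blocker, or $\emptyset$ if $\varphi$ is atomic. Then $(s,F(\varphi,s))$ forces $\varphi$.

We use a countable class $\mathcal L_C$ of formulas, closed under subformulas.

- In the arithmetic case, $\mathcal L_C$ consists of the translations of first-order sentences of arithmetic about $C$ and $G$, and their subformulas. A *name* is the sequence $(\varphi_m)_{m\in\omega}$ of instances of a single first-order formula.
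- In the hyperarithmetic case, $\mathcal L_C$ consists of the formulas in $\mathbb A=L_{\omega_1^C}[C]$. A *name* is a sequence $(\varphi_m)_{m\in\omega}\in\mathbb A$ of formulas.

The *value* of a name is $\{m:\varphi_m\text{ holds of }G\}$.

For each name, $\{(m,s):s\in S(\varphi_m)\}\le_rC$. Likewise $\bigcup_iS(\varphi_i)\le_rC$ for each compound formula in $\mathcal L_C$. Both facts follow from (1), by induction on first-order formulas in the first case and by Σ-recursion in $\mathbb A$ in the second. Consequently $F(\varphi,s)$ never contains a key when $\varphi\in\mathcal L_C$.

In the arithmetic case, all these sets, and the members of $F(\varphi,s)$, are uniformly recursive in $C^{(\omega)}$.

### 2.3. The construction

Starting with the empty pair, we build pairs $p_n=(s_n,F_n)$, each extending the previous one. Let $L_n$ consist of the keys of active pairs and the keys $A_i$ with $i\le n$. We maintain two requirements:

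- $F_n$ contains no key;
- every mark $(\sigma,\tau)$ added at stage $n$ that lies on some $A_i\in L_n$ has $\tau\prec B_i$.

So $p_n$ is a condition for every $C$. We end each stage by appending an empty entry to the stem, and put $G=\bigcup_n s_n$.

When working for $C$ at stage $n$, put $F^+=F_n\cup(L_n\setminus K_C)$. Then $(s_n,F^+)$ is a condition. Call a legal stem $t$ *permitted* if $t\supseteq_{F^+}s_n$. To *impose $\varphi$* at a permitted $t\in S(\varphi)$ is to pass to $(t,F_n\cup F(\varphi,t))$. This forces $\varphi$ and maintains both requirements.

We perform the following countably many tasks, one per stage. Tasks (T2)–(T5) are performed for each $C$.

**(T1) For each $i$, infinitely often.** Choose $l\ge|s_n|$ so large that $A_i\restriction l$ is not an initial segment of any other member of $F_n\cup L_n$. Extend the stem by adding the single mark $(A_i\restriction l,B_i\restriction l)$.

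**(T2) For each real $Y\le_rC$.** Choose a mark of length at least $|s_n|$ lying on no member of $F_n\cup L_n$. Extend the stem past that length, adding either this mark or nothing, so that $G\ne Y$.

**(T3) For each compound $\varphi=\operatorname{NOR}_i\varphi_i\in\mathcal L_C$.** If some $S(\varphi_i)$ contains a permitted stem, impose $\varphi_i$ there. Otherwise $F^+$ witnesses $s_n\in S(\varphi)$, and we impose $\varphi$ at $s_n$.

Task (T3) ensures that *a formula of $\mathcal L_C$ holds of $G$ if and only if some $p_n$ forces it*. This is clear for atomic formulas. For a compound $\varphi$, exactly one of the following happens: $\varphi$ is eventually forced, or some $\varphi_i$ is. The assertion follows by induction.

**(T4) For each name $(\varphi_m)$ and each $d\in\mathcal E$ with $d\not\le c$.** Let $E$ be a fixed representative of $d$. Write $\varphi_m^1=\varphi_m$ and $\varphi_m^0=\operatorname{NOR}\{\varphi_m\}$. For a real $Y$ put
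$$W_Y=\bigcup_m S\big(\varphi_m^{1-Y(m)}\big).$$
We claim that $W_E$ contains a permitted stem. Imposing the corresponding formula there ensures that the value of the name is not $E$.

Suppose the claim fails, so $F^+$ blocks $W_E$ at $s_n$. Then for some $k$ the class
$$\{(\bar X,Y):\bar X\in Q_k\text{ blocks }W_Y\text{ at }s_n\}$$
is nonempty. It is $\Pi^0_1$ in a real $\le_rC$, so it has a member $(\bar X,Y)\le_rC$. Choose $m$ with $Y(m)\ne E(m)$. Then $F^+\cup\bar X$ blocks both $S(\varphi_m^1)$ and $S(\varphi_m^0)$ at $s_n$. Blocking the first gives $s_n\in S(\varphi_m^0)$, while blocking the second gives $s_n\notin S(\varphi_m^0)$. This proves the claim.

**(T5) For each index $e$, in the hyperarithmetic case only.** Let $<_e$ be the relation computed from $C\oplus G$ with index $e$. We ensure that it is not a well-ordering of $\omega$ of type $\omega_1^C$.

By Σ-recursion in $\mathbb A$, define for $\alpha<\omega_1^C$
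$$\psi_{m,\alpha}:\quad\bigwedge_l\Big(l<_em\ \to\ \bigvee_{\gamma<\alpha}\psi_{l,\gamma}\Big).$$
If $<_e$ is a well-ordering, this says that the predecessors of $m$ have order type at most $\alpha$. The sets $S_m=\bigcup_\alpha S(\psi_{m,\alpha})$ are uniformly Σ₁ over $\mathbb A$.

*Case 1: some permitted $t$ belongs to some $S_m^\perp$.* For some $k$, the tuples in $Q_k$ blocking $S_m$ at $t$ form a nonempty closed $\Sigma^1_1(C)$ set $P$.

For each key $A\notin K_C$ and each $j<k$, the closed set $\{\bar X\in P:X_j=A\}$ is nowhere dense in $P$. Otherwise $A$ would be the only $j$th coordinate occurring in the intersection of $P$ with some basic open set. Then $\{A\}$ would be $\Sigma^1_1(C)$, giving $A\le_rC$.

By the Baire category theorem, some $\bar X\in P$ contains no key. Pass to $(t,F_n\cup\bar X)$. No later stem belongs to $S_m$. Hence $\psi_{m,\alpha}$ is false for all $\alpha<\omega_1^C$, as required.

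*Case 2: otherwise.* Then $F^+$ witnesses
$$s_n\in\Big(\bigcup_mS_m^\perp\Big)^\perp.\tag{2}$$
By two applications of (1), this statement is arithmetic in $C$ and the relation "$t\in S_m$", and that relation occurs only positively. So (2) is a Σ statement in $\mathbb A$. By Σ-reflection there is $\delta<\omega_1^C$ such that (2) remains true when each $S_m$ is replaced by $\bigcup_{\alpha<\delta}S(\psi_{m,\alpha})$. This says that $s_n\in S(\chi)$, where
$$\chi=\operatorname{NOR}_m\operatorname{NOR}_{\alpha<\delta}\psi_{m,\alpha}\in\mathcal L_C.$$
Impose $\chi$ at $s_n$. Then every $m$ satisfies some $\psi_{m,\alpha}$ with $\alpha<\delta$. So if $<_e$ is a well-ordering, its type is at most $\delta$.

### 2.4. Verification

Infinitely many marks $(\sigma,\tau)$ of $G$ lie on $A_i$, and all but finitely many of them have $\tau\prec B_i$. Thus $B_i\le_TA_i\oplus G$, proving (i). Task (T2) gives (iv).

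In the hyperarithmetic case, (T5) gives $\omega_1^{C\oplus G}=\omega_1^C$. So every real hyperarithmetic in $C\oplus G$ is recursive in the iterated Turing jump of $C\oplus G$ along a $C$-recursive well-ordering. It is therefore the value of a name, and (T4) gives (ii). Also $\omega_1^{c\vee g}<\omega_1^{c'\vee g}$, so $(c\vee g)'\le c'\vee g$ by (F1). The reverse inequality is monotonicity of the jump. This proves (iii).

In the arithmetic case, (ii) is immediate from (T4). For (iii), we claim that a compound $\varphi\in\mathcal L_C$ holds if and only if
$$\exists s\prec G\ \big[s\in S(\varphi)\text{ and no mark of }G\text{ beyond }s\text{ lies on a member of }F(\varphi,s)\big].$$
If $\varphi$ holds, then (T3) imposed it, which gives such an $s$. If $\varphi$ fails, then $s_n\in\bigcup_iS(\varphi_i)$ for all large $n$, so there is no such $s$. The displayed condition is arithmetic in $C^{(\omega)}\oplus G$, uniformly in $\varphi$. Hence $(C\oplus G)^{(\omega)}\le_rC^{(\omega)}\oplus G$, proving (iii).

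Finally, suppose that the three sets are finite. Let $Z$ be the join of the reals $A_i,B_i,E$ and, for each $C$, either $C^{(\omega)}$ or the elementary diagram of a copy of $(\mathbb A,\in,C)$. We can arrange $\deg Z\le w$.

The tasks, and the sets of stems they mention, can be listed recursively in $Z$. Each real put into $F_n$ is recursive in $Z$, by an index found at that stage. This is clear for canonical blockers. In Case 1 of (T5), the tree of $P$ is definable over $\mathbb A$; we find a basic open set that meets $P$ and excludes the finitely many keys, and take the leftmost member of $P$ in it.

Each stage is therefore computable from the Turing jump of $Z$. Hence $g\le w$. ∎

### 2.5. Three consequences

A set $X$ of degrees is *convex* if $x\le z\le y$ and $x,y\in X$ imply $z\in X$.

**Corollary 2.**

- (a) If $c'\vee d\le w$ and $d\not\le c$, there is $y\ge c$ with $y'=y\vee c'=w$ and $d\not\le y$.
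- (b) For every $b$ there is $a\not\le b$ such that $c\mapsto c\vee a$ is injective on $[0,b]$.
- (c) For every convex $X\subseteq[0,t]$ there are degrees $p,\tilde p,q$ such that
$$z\in X\iff z\le t\ \ \&\ \ q\le z\vee p\ \ \&\ \ q\not\le z\vee\tilde p.\tag{3}$$

Part (a) is a form of the known jump inversion theorems; compare [5, 8].

*Proof.* (a) Apply Lemma 1 below $w$, with $\mathcal C=\{c\}$, $\mathcal E=\{d\}$ and $\mathcal R=\{(c',w)\}$. Put $y=c\vee g$.

(b) Take $\mathcal C=\mathcal E=[0,b]$ and $\mathcal R=\emptyset$, and put $a=g$.

(c) Let $q=t'$. For $P$ upward closed in $[0,t]$, apply Lemma 1 with $\mathcal C=[0,t]\setminus P$, $\mathcal E=\{q\}$ and $\mathcal R=P\times\{q\}$. No pair is active. For $z\le t$ we get $q\le z\vee g$ if and only if $z\in P$. Apply this to the upward closure $P$ of $X$, and to $P\setminus X$, which is upward closed by convexity. ∎

## 3. Proof of Theorem B

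Put $t=f(1)$, and call the elements $w_1,\dots,w_m$ of $N\setminus M$ *new*. We first extend $f$ to an order embedding and then correct the joins.

For $v\in N$, let $v^-$ be the greatest element of $M$ below $v$, and put $\xi_0(v)=f(v^-)$. We choose $g_1,\dots,g_m\le t$ in turn, and put
$$\xi_k(v)=f(v^-)\vee\bigvee\{g_j:j\le k,\ w_j\le v\}.$$
We maintain the following for $v\ne1$, $u\in M$ and $j\le k$:
$$\xi_k(v)'\le t,\qquad f(u)\le\xi_k(v)\iff u\le v,\qquad g_j\le\xi_k(v)\iff w_j\le v.\tag{4}$$
This holds for $k=0$. To get $g_k$, apply Lemma 1 below $t$ with
$$\mathcal C=\xi_{k-1}[N\setminus\{1\}],\qquad\mathcal E=f[M]\cup\{g_1,\dots,g_{k-1}\},\qquad\mathcal R=\emptyset.$$
Parts (ii)–(iv) preserve (4).

Let $\xi=\xi_m$. It is monotone, and by (4) it is an order embedding. It extends $f$, because no new element lies below a member of $M\setminus\{1\}$ and all $g_j\le t$.

Now apply Lemma 1 below $t$ with $\mathcal C=\xi[N\setminus\{1\}]$, $\mathcal E=\xi[N]$ and
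$$\mathcal R=\{(\xi(u)\vee\xi(v),\ \xi(u\vee v)):u,v\in N\}.$$
Its hypothesis holds because $\xi$ is an order embedding. Extend $f$ by $f(v)=\xi(v)\vee g$ for new $v$. This equation also holds for $v=1$.

If $u$ or $v$ is new, then $u\vee v$ is new or equal to $1$. So (i) gives
$$f(u)\vee f(v)=\xi(u)\vee\xi(v)\vee g=\xi(u\vee v)\vee g=f(u\vee v).$$
If $v\ne1$ and $f(u)\le f(v)$, then $\xi(u)\le\xi(v)\vee g$, so $u\le v$ by (ii). Thus $f$ is an embedding. By (iii), $f(v)'\le\xi(v)'\vee g\le t$ for $v\ne1$. ∎

## 4. Proof of Theorem A

Fix an anchored sentence of length $n$.

### 4.1. Shapes and refutations

A *shape* is a finite USL $M$ generated by named elements $a,e_1,\bar x$, such that $a<e_1$ and $\beta$ holds with $e_1$ in place of $a'$. Then $e_1$ is the top of $M$, and every element is comparable with $a$. In the arithmetic case, every element except $e_1$ is $\le a$.

A *realization* of $M$ is an embedding $f:M\to\mathcal D$ with $f(e_1)=f(a)'$. The tuples of degrees satisfying $\beta$ are exactly the images of $(a,\bar x)$ under realizations of shapes.

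Every realization satisfies
$$f(u)'\le f(e_1)\qquad\text{for }u\ne e_1.\tag{5}$$
For $u\le a$ this is monotonicity. If $a<u<e_1$, we are in the hyperdegrees. There (F1) gives $\omega_1^{f(u)}=\omega_1^{f(a)}<\omega_1^{f(e_1)}$, and hence (5).

A realization is *tight* if $f[M\setminus\{e_1\}]$ is downward closed in $\mathcal D$. Every shape has a tight realization. In the arithmetic case, apply (F2) to $M\setminus\{e_1\}$. In the hyperarithmetic case, apply (F3) to $M$; since $f(a)<0'$, (F1) gives $f(a)'=0'$.

A *refutation over $M$* consists of a finite USL $N\supseteq M$ in which $M\setminus\{e_1\}$ is downward closed, a chain
$$a=e_0<e_1<\dots<e_k$$
in $N$, and a tuple $\bar y$ in $N$, such that $\varphi$ is false under the following evaluation.

- In the arithmetic case, $a^{[i]}$ is evaluated as $e_i$. We require $i\le k$ for all such terms in $\varphi$.
- In the hyperarithmetic case, the *level* of $v\ge a$ is $\ell(v)=\max\{i:e_i\le v\}$. We require $\ell(a\vee s)<k$ for each subterm $s$. We evaluate $(a\vee s)'$ as $a\vee s\vee e_{\ell(a\vee s)+1}$, and we compare ordinals by comparing levels.

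**Lemma 3.** If there is a refutation over $M$, then $\forall\bar y\,\varphi$ fails at every realization of $M$.

*Proof.* Let $f$ be a realization. Add a new top $e_{k+1}$ to $N$, and let $N_i=\{v:v\le e_i\}$. By (5) and Theorem B, $f$ extends to $N_1$. Once $f$ is defined on $N_i$, put $f(e_{i+1})=f(e_i)'$ and apply Theorem B to $N_i\cup\{e_{i+1}\}\subseteq N_{i+1}$. We obtain an embedding of $N$ with $f(e_i)=f(a)^{[i]}$. This finishes the arithmetic case.

In the hyperarithmetic case, suppose $\ell(v)=i<k$. Then $f(e_i)\le f(v)$ and $f(e_i)'\not\le f(v)$. By (F1),
$$\omega_1^{f(v)}=\omega_1^{f(e_i)},$$
and these ordinals increase strictly with $i$. By (F1) again, $f(v)'\le f(v)\vee f(e_{i+1})$. The reverse inequality follows from monotonicity. So the formal evaluation agrees with the true one, and $f(\bar y)$ falsifies $\varphi$. ∎

**Lemma 4.** If $\forall\bar y\,\varphi$ fails at a tight realization of $M$, there is a refutation over $M$ with $k\le n+2$.

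*Proof.* Identify $M$ with its image, and let $\bar y$ falsify $\varphi$. In the arithmetic case, take the USL generated by $M$, $\bar y$ and the degrees $e_i=a^{[i]}$ for $i\le n$.

In the hyperarithmetic case, let $V$ be the finite USL generated by $M$, $\bar y$ and the values of all subterms $s$ of $\varphi$. List the ordinals $\omega_1^a$, $\omega_1^{a'}$ and $\omega_1^{a\vee s}$ as $\alpha_0<\dots<\alpha_{k-1}$. Then $k\le n+2$. By (F1), $\alpha_0=\omega_1^a$ and $\alpha_1=\omega_1^{a'}$. Put
$$U_v=\{w\in V:w\ge v\},\qquad e_i=\{w\in V:w\ge a,\ \omega_1^w\ge\alpha_i\}\ \ (i<k),\qquad e_k=\emptyset.$$

Let $N$ consist of the sets $U_v$ and $U_v\cap e_i$, ordered by reverse inclusion. It is a USL whose join is intersection, and $v\mapsto U_v$ embeds $V$ in it. The $e_i$ form a strictly increasing chain. By (F1), $e_0=U_a$ and $e_1=U_{a'}$.

Every element of $N$ outside the image of $V$ is above $e_1$. Together with tightness, this shows that $M\setminus\{e_1\}$ is downward closed in $N$.

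Let $v$ be the value of $a\vee s$, with $\omega_1^v=\alpha_i$. Then $U_v$ has level $i<k$. If $(a\vee s)'$ occurs in $\varphi$, then $v'\in V$ and $\omega_1^{v'}$ is on the list, so $v'\in e_{i+1}$. By (F1), every member of $U_v\cap e_{i+1}$ is above $v'$. Hence $U_v\cap e_{i+1}=U_{v'}$. By induction on terms, the formal evaluation again agrees with the true one. ∎

By Lemmas 3 and 4, **the sentence is true if and only if some shape has no refutation with $k\le n+2$.**

Shapes have size $2^{O(n)}$. A refutation can be cut down to the USL generated by $\bar x,\bar e,\bar y$, which also has size $2^{O(n)}$. This proves decidability.

### 4.2. Complexity

For the upper bound, guess a shape $M$. We test in deterministic exponential time whether it has a refutation with $k\le n+2$. Run through all choices of:

- $k$ and the levels of the terms $a\vee s$, which turns each term into a join of generators;
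- truth values for the atomic formulas that make $\varphi$ false, with ordinal comparisons determined by the levels;
- for each $y_j$, either an element of $M\setminus\{e_1\}$ equal to $y_j$, or the declaration that $y_j$ is below no such element.

The third item expresses downward closure of $M\setminus\{e_1\}$, since a join is below an element exactly when all its generators are.

There are $2^{n^{O(1)}}$ choices. Treat each equation as two inequalities. Together with the diagram of $M$ and the chain condition, each choice is then a system of $2^{O(n)}$ inequalities and negated inequalities between joins of $O(n)$ generators. It is satisfiable exactly when the USL presented by the inequalities satisfies the negated ones. This can be checked in time $2^{O(n)}$. So the problem is in NEXPTIME.

For hardness we use the NEXPTIME-complete problem of dependency quantified Boolean formulas [10]. An instance is a propositional formula $\theta(u_1,\dots,u_m,w_1,\dots,w_l)$ with sets $D_j\subseteq\{1,\dots,m\}$. It asks whether there are Boolean functions $w_j$ of $(u_i)_{i\in D_j}$ that make $\theta$ identically true.

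Consider the following jump-free Σ₂ sentence. There are degrees $x_i^0\ne x_i^1$, and parameters defining sets $X_j$ as in (3), such that whenever each $y_i\in\{x_i^0,x_i^1\}$, the formula $\theta$ holds under the reading
$$u_i:\ \ y_i=x_i^1,\qquad\qquad w_j:\ \ \bigvee_{i\in D_j}y_i\in X_j.$$

Witnesses for this sentence give suitable Boolean functions. Conversely, suppose such functions exist. By Theorem B, choose degrees $x_i^0,x_i^1$ that freely generate a USL. For fixed $j$, the joins $\bigvee_{i\in D_j}x_i^{u_i}$ for distinct assignments are pairwise incomparable. Any set of them is therefore convex, and Corollary 2(c) supplies the parameters. The reduction takes polynomial time. ∎

## 5. Proof of Theorem C(1)

It is undecidable whether a finite set of Wang tiles tiles the plane (Berger [4]). By compactness, it tiles the plane exactly when it tiles
$$\Delta=\{(i,j)\in\omega^2:i<j\},$$
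since $\Delta$ contains arbitrarily large squares. We express this by a Σ₂ sentence.

The idea of using quantifier-free definitions with parameters, together with the jump, comes from [13]. Here we represent $(i,j)$ by inverting the jump twice. Jump inversion guarantees that representatives exist, so the sentence does not need to assert their existence.

The existential variables are $a$, $b$, and parameters as in (3) for a set $Y$ and for a set $Z_\tau$ for each tile $\tau$. Membership in these sets is quantifier-free. Define
$$\begin{aligned}
\nu(y,c)&:\quad c\le y\ \ \&\ \ a\not\le y\ \ \&\ \ y'=y\vee c'=a\vee c',\\
\mu(z,c,d)&:\quad c'\le d\ \ \&\ \ c\le z\ \ \&\ \ z'=z\vee c'\ \ \&\ \ \nu(z',d),\\
\lambda(c)&:\quad c=0\ \text{ or }\ \exists y\,(y\in Y\ \&\ c\le b\ \&\ y'=a\vee c).
\end{aligned}$$

The sentence says that $a\not\le b$, and that the following hold for all $y,z,w$ and all $c,d$ satisfying $\lambda$.

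1. $c'\le b$.
2. If $\nu(y,c)$, then $y\in Y$.
3. If $\mu(z,c,d)$, then $z\in Z_\tau$ for some tile $\tau$.
4. If $\mu(z,c,d)$, $\mu(w,c',d)$, $z\in Z_\sigma$ and $w\in Z_\tau$, then $\tau$ may be placed to the right of $\sigma$.
5. If $\mu(z,c,d)$, $\mu(w,c,d')$, $z\in Z_\sigma$ and $w\in Z_\tau$, then $\tau$ may be placed above $\sigma$.

The existential formula $\lambda$ occurs only in hypotheses, so this is a Σ₂ sentence. Write $c_j=0^{[j]}$.

**If the sentence is true, there is a tiling.** We show by induction that $\lambda(c_j)$ holds and that some $y_j$ satisfies $\nu(y_j,c_j)$. We have $\lambda(c_0)$. Given $\lambda(c_j)$, clause 1 gives $c_{j+1}\le b$, so $a\not\le c_j$. Corollary 2(a), with $w=a\vee c_{j+1}$ and $d=a$, gives $y_j$. By clause 2, $y_j\in Y$, so $y_j$ witnesses $\lambda(c_{j+1})$.

For $i<j$ we have $c_i'\le y_j$. Corollary 2(a), with $w=y_j$ and $d=c_i'$, gives $z_{ij}\ge c_i$ such that $z_{ij}'=z_{ij}\vee c_i'=y_j$. Thus $\mu(z_{ij},c_i,c_j)$ holds. By clause 3, we can place at $(i,j)$ a tile $\tau$ with $z_{ij}\in Z_\tau$. Clauses 4 and 5 show that this tiles $\Delta$.

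**If there is a tiling, the sentence is true.** Let $b$ bound all the $c_j$. Choose $a$ by Corollary 2(b), and put $t=a\vee b$. Every solution $y$ of $\nu(y,c_j)$, and every solution $z$ of $\mu(z,c_i,c_j)$, is below $t$.

*Claim 1. If $y_1\le y_2$, $\nu(y_1,c_i)$ and $\nu(y_2,c_j)$, then $i=j$.*

If $i<j$, then $y_2\ge y_1\vee c_{i+1}\ge a$. If $i>j$, then $y_2\ge c_{j+1}$, so $y_2=y_2\vee c_{j+1}\ge a$. Both contradict $\nu(y_2,c_j)$.

*Claim 2. If $z_1\le z_2$, $\mu(z_1,c_i,c_j)$ and $\mu(z_2,c_k,c_l)$, then $(i,j)=(k,l)$.*

Claim 1, applied to $z_1'\le z_2'$, gives $j=l$. If $i<k$, then $z_2\ge z_1\vee c_{i+1}=z_1'$. So $z_2'\ge z_1''\ge a$, contradicting $\nu(z_2',c_l)$. If $i>k$, then $z_2=z_2\vee c_{k+1}=z_2'$, which is impossible.

Let $Y=\{y:\exists j\ \nu(y,c_j)\}$. For fixed $j$, the solutions of $\nu(y,c_j)$ form a convex set, by monotonicity of join and jump. So $Y$ is convex by Claim 1.

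Let $Z_\tau$ be the upward closure in $[0,t]$ of
$$\{z:\mu(z,c_i,c_j)\text{ for some }(i,j)\text{ carrying the tile }\tau\}.$$
Corollary 2(c) supplies parameters for $Y$ and each $Z_\tau$.

If $\lambda(c)$ holds and $c\ne0$, then $c\le b$ and $a\vee c=a\vee c_{j+1}$ for some $j$. By the choice of $a$, $c=c_{j+1}$. So only the $c_j$ satisfy $\lambda$, and clauses 1–3 follow. By Claim 2, a solution of $\mu(z,c_i,c_j)$ lies in $Z_\tau$ only if $(i,j)$ carries $\tau$. This gives clauses 4 and 5.

Finally, the constant $0$ can be replaced by an existential variable asserted to be below every degree. ∎

## 6. Proof of Theorem C(2)

For $\mathcal D_{\rm hyp}$, Theorem A with $a=0$ and no variables $\bar x$ decides all universal sentences, hence all existential ones. For $\mathcal D_{\rm ar}$ we need degrees whose jumps are independent in the following sense.

**Lemma 5.** For each finite set $V$ and each $m$, there are arithmetic degrees $h_x$, for $x\in V$, such that
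$$h_x'\not\le h_x\vee z_x,\qquad\text{where } z_x=\Big(\bigvee_{u\ne x}h_u\Big)^{[m]}.$$

*Proof.* We use Baire category and the Kuratowski–Ulam theorem [7, §8]. Let $\Gamma=(2^{<\omega})^\omega$, with the product of the discrete topologies. For $Y\in2^\omega$ and $\gamma\in\Gamma$, let $\Lambda(Y,\gamma)$ be the real whose $i$th column is $\gamma(i)$ followed by the constant $Y(i)$. The map $\Lambda$ is continuous, and $Y$ is uniformly computable from the Turing jump of $\Lambda(Y,\gamma)$.

For a Borel set $W\subseteq2^\omega$ and a finite sequence $\rho$ of strings, put
$$W^\rho=\{Y:\{\gamma\supseteq\rho:\Lambda(Y,\gamma)\in W\}\text{ is nonmeager}\}.$$

If $W$ is open, "nonmeager" here means "nonempty". Any finite part of the columns $i\ge|\rho|$ can be prescribed through $\gamma$. So membership of $Y$ in $W^\rho$ depends only on $Y\restriction|\rho|$. Thus $W^\rho$ is clopen, and $W^\emptyset$ is empty or all of $2^\omega$.

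The operation $W\mapsto W^\rho$ commutes with countable unions, and
$$(2^\omega\setminus W)^\rho=\bigcup_{\pi\supseteq\rho}(2^\omega\setminus W^\pi).$$
By induction, it sends $\boldsymbol\Sigma^0_{k+1}$ sets to $\boldsymbol\Sigma^0_k$ sets for $k\ge1$.

Let $\Lambda_n(Y,\gamma_1,\dots,\gamma_n)$ be the $n$-fold iterate of $\Lambda$. Applying $W\mapsto W^\emptyset$ repeatedly and using Kuratowski–Ulam gives:

(∗) If $W$ is $\boldsymbol\Sigma^0_k$ and $n\ge k\ge1$, then whether $\{\bar\gamma:\Lambda_n(Y,\bar\gamma)\in W\}$ is meager does not depend on $Y$.

Let $\Omega=\prod_n(2^\omega\times\Gamma^n)$. For $p=(Y_n,\bar\gamma_n)_n\in\Omega$, put
$$H(p)=\bigoplus_n\Lambda_n(Y_n,\bar\gamma_n),\qquad R(p)=\{n:Y_n(0)=1\}.$$
Then $R(p)\le_TH(p)^{(\omega)}$.

We claim that, for each real $Z$, the set of $p$ with $R(p)$ arithmetic in $H(p)\oplus Z$ is meager. Otherwise a single $\Sigma^0_k$ formula defines $R(p)$ from $H(p)\oplus Z$ for comeager many $p$ in some basic open set. Choose a coordinate $n\ge k$ that this open set does not restrict. By Kuratowski–Ulam we can fix the other coordinates so that, for some $\boldsymbol\Sigma^0_k$ set $W$,
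$$Y(0)=1\iff\Lambda_n(Y,\bar\gamma)\in W$$
for comeager many $(Y,\bar\gamma)$. This contradicts (∗).

Now consider $(p_x)\in\Omega^V$ and $h_x=\deg H(p_x)$. The degree $z_x$ has a representative that is a Borel function of the coordinates other than $x$. By the claim and Kuratowski–Ulam, comeager many tuples satisfy the lemma. ∎

**Lemma 6.** Let $V$ be a finite join-semilattice. Let $j$ be a monotone partial map on $V$, with $x<j(x)$ whenever $j(x)$ is defined. Then there is an embedding $f$ of $(V,\le,\vee)$ into $\mathcal D_{\rm ar}$ with $f(j(x))=f(x)'$ for all $x\in\operatorname{dom}j$.

*Proof.* Apply Lemma 5 with $m=|V|$. By recursion along the order of $V$, define
$$\xi(w)=\bigvee_{u\le w}h_u\ \vee\ \bigvee\{\xi(u)':u\in\operatorname{dom}j,\ j(u)\le w\}.$$
This map is monotone. The degree $\xi(w)$ is built from the $h_u$ with $u\le w$, using fewer than $m$ nested jumps. Hence
$$x\not\le w\ \Longrightarrow\ \xi(w)'\le z_x.\tag{6}$$
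Since $h_x'\le\xi(x)'$ and $h_x'\not\le z_x$, it follows that $\xi$ is an order embedding.

Suppose $j(x)$ is defined and $j(x)\not\le w$. By monotonicity of $j$, every $u$ with $j(u)\le w$ satisfies $x\not\le u$. So (6) gives $\xi(w)\le h_x\vee z_x$, and therefore $\xi(x)'\not\le\xi(w)$.

Lemma 1 thus applies with $\mathcal C=\mathcal E=\xi[V]$ and the pairs
$$(\xi(u)\vee\xi(v),\ \xi(u\vee v)),\qquad(\xi(x)',\ \xi(j(x))),$$
for $u,v\in V$ and $x\in\operatorname{dom}j$. Put $f(v)=\xi(v)\vee g$. By (i) and (ii), $f$ is an embedding. By (iii), (i) and $\xi(x)'\le\xi(j(x))$,
$$f(x)'=\xi(x)'\vee g=\xi(j(x))\vee g=f(j(x)).\qquad∎$$

Suppose an existential sentence of length $n$ in $\{\le,\vee,{}'\}$ holds in $\mathcal D_{\rm ar}$. The values of its subterms generate a structure $(V,j)$ as in Lemma 6, of size at most $2^n$, in which it holds with all terms defined. Conversely, by Lemma 6, an existential sentence that holds in such a structure holds in $\mathcal D_{\rm ar}$. A finite search therefore decides the sentence. ∎

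## References

1. J. Barnes, On the decidability of the Σ₂ theories of the arithmetic and hyperarithmetic degrees as uppersemilattices, *J. Symbolic Logic* 82 (2017); arXiv:1606.07392.
2. J. Barnes, The Σ₂ theory of $\mathscr D_h(\le_h\mathcal O)$ as an uppersemilattice with least and greatest element is decidable, arXiv:1704.06347.
3. J. Barwise, *Admissible Sets and Structures*, Springer, 1975.
4. R. Berger, The undecidability of the domino problem, *Mem. Amer. Math. Soc.* 66 (1966).
5. H. Jananthan and S. Simpson, Turing degrees of hyperjumps, arXiv:2101.08818.
6. C. Jockusch and T. Slaman, On the Σ₂-theory of the upper semilattice of Turing degrees, *J. Symbolic Logic* 58 (1993).
7. A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
8. J. Macintyre, Transfinite extensions of Friedberg's completeness criterion, *J. Symbolic Logic* 42 (1977).
9. A. Montalbán, Embedding jump upper semilattices into the Turing degrees, *J. Symbolic Logic* 68 (2003), 989–1014.
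10. G. Peterson, J. Reif and S. Azhar, Lower bounds for multiplayer noncooperative games of incomplete information, *Comput. Math. Appl.* 41 (2001).
11. G. Sacks, *Higher Recursion Theory*, Springer, 1990.
12. R. Shore and T. Slaman, Defining the Turing jump, *Math. Res. Lett.* 6 (1999).
13. R. Shore and T. Slaman, The ∀∃ theory of $\mathcal D(\le,\vee,{}')$ is undecidable, in *Logic Colloquium '03*, Lecture Notes in Logic 24, 2006.
14. M. F. Simpson, *Arithmetic Degrees: Initial Segments, ω-REA Operators and the ω-Jump*, Ph.D. thesis, Cornell University, 1985.
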